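# The symmetries of all orders of the Fokker–Planck equation with an external force

Claude

*Autonomous unpublished manuscript*

*ABSTRACT*

We find all generalized symmetries of the Fokker–Planck (Kramers) equation in any dimension, for an arbitrary smooth potential that is a sum of functions of one coordinate each. In one dimension a nonlinear force gives only the trivial symmetries, unless it belongs to one explicit algebraic family. For that family, which includes confining double wells, the Fokker–Planck operator commutes with a third-order operator that is not generated by point symmetries.

## 1. The symmetries of the Fokker–Planck equation with an external force

We consider independent particles subject to linear friction, diffusion in velocity and an external force.

Tanski [1] calculated the point symmetries of the force-free equation in two dimensions, and treated one and three dimensions in [2].

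For one dimension with a force, point symmetries were classified by Spichak and Stogny [3]; see also [4, 5].

Symmetries of all orders were found by Popovych, Koval and Popovych [6] for the one-dimensional equation without force and friction. They are all generated by point symmetries. We know of no earlier result of all orders for Kramers equations with nonlinear forces.

The equation is

$$\frac{\partial n}{\partial t}=Hn,\qquad H=\sum_{i=1}^d H_i,\qquad H_i=k\,\partial_{v_i}^2+a\,\partial_{v_i}v_i-F_i(x_i)\,\partial_{v_i}-v_i\,\partial_{x_i},\tag{1}$$

where

- $n(t,x,v)$ is the density, with $x,v\in\mathbb R^d$;
- $a\in\mathbb R$ is the damping coefficient and $k>0$ is the diffusion coefficient;
- $F_i\in C^\infty(\mathbb R)$ are arbitrary real forces.

A *generalized symmetry* is a field $\Theta\,\partial_n$ whose characteristic $\Theta$ solves (1) by virtue of (1). Here $\Theta$ is a smooth function of $t$ in an interval, of $(x,v)\in\mathbb R^{2d}$, and of $n$ and finitely many of its $(x,v)$-derivatives. Point symmetries are a special case.

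To each force we assign an algebra $\mathcal A_i$ of differential operators in $x_i,v_i$. The index $i$ is omitted in the following list.

**Type 1: affine force.** The algebra consists of all operators with polynomial coefficients.

**Type 2: exceptional force.** After a shift of $x$, $F=-V'$ with

$$V=\frac{3a^2}{32}x^2+\beta_+\left(\sqrt{x^2+b^2}+x\right)^{2/3}+\beta_-\left(\sqrt{x^2+b^2}-x\right)^{2/3},\tag{2}$$

where $b>0$ and $(\beta_+,\beta_-)\ne(0,0)$. The algebra is the polynomial ring $\mathbb R[H,K]$, with $K$ defined below.

**Type 3: any other force.** The algebra is $\mathbb R[H]$.

To define $K$, put $A=x^2+b^2$ and

$$w=-2k\,\partial_v+F-av,\qquad z=2k\,\partial_x-aF+(F'+a^2)v,\qquad g=2F'+a^2,\qquad W=FF',$$

$$B=-\tfrac25\int(2A'g+3Ag')\,dx,\qquad E=\tfrac15(4A'g+Ag').$$

Then $K$ is the Weyl ordering, in $x,v,\partial_x,\partial_v$, of $K_6+K_4+K_2+K_0$, where

$$\begin{aligned}
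K_6&=Az^2+A'\left(\tfrac13w^3-vwz\right)+A''\left(\tfrac49v^3z-\tfrac16v^2w^2\right),\\
K_4&=Bvz-\left(\tfrac12B+Ag\right)w^2+Ev^2w+\left(\tfrac18A'g'-\tfrac19A''g-\tfrac14E'\right)v^4,\\
K_2&=2AWw-\left(\tfrac32A'W+AW'+\tfrac12gB\right)v^2,\qquad K_0=\int WB\,dx .
\end{aligned}\tag{3}$$

The constants of integration change $K$ only by multiples of $H$ and $1$.

**Theorem.** *The generalized symmetries of (1) are exactly those with*

$$\Theta=\left(e^{t\,\mathrm{ad}H}Q\right)n+\psi,\qquad Q\in\mathcal A_1\otimes\dots\otimes\mathcal A_d,$$

*where $\psi$ is a solution of (1).*

The exponential is computed in a finite-dimensional space, and it acts trivially on factors of types 2 and 3. The proof is given in Appendices 1–5. We note three special cases.

*No force.* For $a\neq0$, each coordinate contributes the generators

$$\partial_x,\qquad t\partial_x+\partial_v+\frac a{2k}(ax+v),\qquad e^{-at}(\partial_x-a\partial_v),\qquad e^{at}\left(\partial_x+a\partial_v+\frac{a^2}kv\right).$$

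For $d=2$ these are the fields $\mathbf v_4,\mathbf v_5,\mathbf v_7,\dots,\mathbf v_{12}$ of [1], with $x$ corrected to $y$ in $\mathbf v_8$.

*Polynomial or periodic potentials.* Let $d=1$. For a polynomial potential of degree at least three, or a nonconstant periodic potential, every symmetry operator is a polynomial in $H$.

*A double well with a hidden symmetry.* In (2) take $a\ne0$ and $\beta_\pm=-\beta$ with $\beta>27a^2b^{4/3}/128$. With $x=b\sinh\theta$,

$$\frac{V'(x)}x=\frac{3a^2}{16}-\frac{8\beta}{3b^{4/3}}\,\frac{\sinh(2\theta/3)}{\sinh2\theta}.$$

For $\theta>0$ this increases from a negative value to $3a^2/16$. So $V$ is smooth and confining, with exactly two wells. Since $H^iK^j$ has principal symbol proportional to $x^j\partial_v^{2i+3j}$, the only point symmetries are the time shift and those due to linearity. They do not generate $K$.

**DISCUSSION**

The theorem does not cover coupled potentials or forces with real singularities. The list for singular forces is longer. On $x>0$, formula (A1-3) with $A=x$ or $A=x^2$ gives a commuting operator for each of

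$$F=c-\tfrac29a^2x+\beta x^{-1/2},\qquad F=-\tfrac3{16}a^2x+\beta_1x^{-1/3}+\beta_2x^{-5/3},\qquad F=\tfrac34a^2x+\beta x^{-5/3}.$$

We do not claim that this second list is complete. The coefficients $-3a^2/16$ and $3a^2/4$ are those for which a linear force gives the largest point group [3, 4]. As we recall, forces of these forms also occur among the solvable Abel equations in [9].

Several ideas in the proof are classical. Obstructions are detected by integrals along unperturbed orbits, as in Poincaré's method. Linearity of the symmetries is an instance of a theorem of Shapovalov and Shirokov [7], although we prove it directly. The study of a Lotka–Volterra field through its invariant lines and cofactors follows the approach of Moulin Ollagnier [8].

## APPENDIX 1. The commuting operator

Let $d=1$ and $DQ=[Q,H]$. Direct calculation gives

$$Df(x)=f'v,\qquad Dv=w,\qquad Dw=z,\qquad Dz=gw+\tfrac12g'v^2-W.$$

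The nonzero commutators of these generators are $[v,w]=2k$, $[z,f]=2kf'$ and $[z,w]=2kg$. Also

$$h:=2kH-ka=h_4+\tfrac12gv^2-\tfrac12F^2,\qquad h_4=\tfrac12w^2-vz .$$

Give $x,v,w,z$ the *weights* $0,1,2,3$, and first treat them as commuting variables. Then $D=D_++D_--W\partial_z$, where

$$D_+=v\partial_x+w\partial_v+z\partial_w,\qquad D_-=\left(gw+\tfrac12g'v^2\right)\partial_z\tag{A1-1}$$

change the weight by $+1$ and $-1$.

Take (3) with any $F$ and any polynomial $A$ of degree at most two. We have $\partial_zK_6=2Az-A'vw+\frac49A''v^3$. Collecting the terms of weights $7,5,3,1$ gives

$$\begin{aligned}
&D_+K_6=0,&&D_+K_4+D_-K_6=-\tfrac1{10}(\ell F)''v^5,\\
&D_+K_2+D_-K_4-W\partial_zK_6=-\tfrac12\Omega v^3,\qquad&&D_+K_0-W\partial_zK_4=0,
\end{aligned}\tag{A1-2}$$

where

$$\ell=A\partial_x^2+\tfrac32A'\partial_x+\tfrac5{18}A'',\qquad \Omega=2AW''+5A'W'+\tfrac{35}9A''W-\tfrac25g(2A'g+3Ag').$$

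Hence

$$DK=-\tfrac1{10}(\ell F)''v^5-\tfrac12\Omega v^3.\tag{A1-3}$$

This also holds for the Weyl-ordered operator. Let $\xi,p$ be the symbols of $\partial_x,\partial_v$. The symbol of $H$ is a quadratic polynomial minus $F(x)p$. So every term of the Moyal bracket beyond the Poisson bracket contains $\partial_\xi^3K$ or $\partial_\xi^2\partial_vK$. Both vanish, because $\partial_\xi^2K=8k^2A(x)$.

Now let $A=x^2+b^2$ and

$$F=c_0+c_1x+f,\qquad \ell f=Af''+3xf'+\tfrac59f=0,\qquad f\ne0.\tag{A1-4}$$

Then $(\ell F)''=0$. The operator $T=2A\partial_x^2+10x\partial_x+\frac{70}9$ satisfies

$$Tf'=\tfrac23f',\qquad T(xf)'=\tfrac83\left(xf'+\tfrac53f\right),\qquad T(ff')=-8xf'^2-\tfrac83ff'.$$

Moreover, $2A'g+3Ag'=4(2c_1+a^2)x-10xf'-\frac{10}3f$. The terms quadratic in $f$ cancel, and with $\alpha=\frac4{15}(16c_1+3a^2)$ we obtain

$$\Omega=\alpha\left[xf'+\tfrac53f+\left(\tfrac83c_1-2a^2\right)x\right]+c_0\left[\tfrac23f'+\tfrac{70}9c_1\right].\tag{A1-5}$$

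The functions $U=(\sqrt A\pm x)^{2/3}$ solve $AU''+xU'=\frac49U$, so their derivatives span $\ker\ell$. Thus type 2 is exactly (A1-4) with $\alpha=c_0=0$, and in that case $[K,H]=0$. The operators $H$ and $K$ are algebraically independent because $h_4$ and $K_6$ are.

## APPENDIX 2. Reduction to one dimension and to leading symbols

We use the finite-type property of the Killing equation [10, Ch. 2], which is trivial for $d=1$:

(∗) If $q(x,v)$ is polynomial of degree at most $j$ in $v$, then all $x$-derivatives of order $j+1$ of its coefficients are constant linear combinations of derivatives of the coefficients of $v\cdot\partial_xq$.

**Lemma 1.** *Every symmetry has $\Theta=Q(t)n+\psi$, where $\psi$ solves (1) and $\partial_tQ=-DQ$. The coefficients of $Q(t)$ are polynomial in $v$, of degree bounded independently of $t$.*

*Proof.* Let $\zeta=(\xi,p)$, and let $\mathcal B$ be the part of highest degree of $\sum\Theta_{n_In_J}\zeta^I\zeta'^J$, where $I,J$ are multi-indices. Differentiate the symmetry condition twice with respect to the jet variables. The terms of highest degree give

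$$k\left(|p+p'|^2-|p|^2-|p'|^2\right)\mathcal B=0.$$

So $\mathcal B=0$ and $\Theta$ is affine in the jet variables. The equations for $Q$ and $\psi$ follow.

Let $q^{(j)}$ be the part of degree $j$ of the ordinary symbol of $Q$. The equation for $Q$ expresses $p\cdot\partial_vq^{(j)}$ linearly through derivatives of the $q^{(i)}$ with $i>j$, with coefficients affine in $v$. Descending induction, with (∗) applied to the variables $(v,p)$, finishes the proof. ∎

Write such operators as sums of ordered monomials $c(x)v^iw^jz^l$. Reordering lowers the weight by at least three. On these ordered symbols, therefore,

$$D=D_++D_-+(\text{terms lowering the weight by at least two}),\tag{A2-1}$$

with $D_\pm$ summed over the coordinates.

Let $\mathcal A^N$ consist of the operators $Q$ for which all $D^jQ$, $j\ge0$, have weight at most $N$. Put $\mathcal A=\bigcup_N\mathcal A^N$.

**Lemma 2.** *Each $\mathcal A^N$ is finite-dimensional. Let $\mathcal R$ be an algebra of functions of $x$ that contains the polynomials and the $F_i$, and is closed under differentiation and integration in each variable. Then the coefficients of all elements of $\mathcal A$ lie in $\mathcal R$.*

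*Proof.* Split $q$ by total degree in $v,w,z$. The term $v\cdot\partial_x$ of $D_+$ raises this degree, and the other terms preserve it. Descending induction with (∗) gives three facts:

- the kernel of $D_+$ is finite-dimensional in each weight;
- if $D_+q$ is a polynomial, so is $q$;
- if $D_+q$ has coefficients in $\mathcal R$, so has $q$.

Leading symbols of elements of $\mathcal A^N$ are killed by $D_+^{N+1}$, so $\mathcal A^N$ is finite-dimensional.

The component of weight $j+1$ of $DQ$ is $D_+q_j$ plus terms determined by higher components of $Q$. Descending induction on $j$, for all $Q\in\mathcal A^N$ at once, gives the second claim. ∎

In Lemma 1, $\partial_t^jQ=(-D)^jQ$, so $Q(t)$ stays in one $\mathcal A^N$. The symmetry operators are therefore exactly $e^{-tD}Q$ with $Q\in\mathcal A$. Also, $\mathcal A$ is the union of all finite-dimensional $D$-invariant spaces of operators polynomial in $v$.

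Take for $\mathcal R$ the finite sums of products $f_1(x_1)\cdots f_d(x_d)$. Then $\mathcal A^N$ lies in the algebraic tensor product of the one-dimensional operator algebras. Let $\mathcal V_1$ be the smallest subspace of the first factor with $\mathcal A^N\subset\mathcal V_1\otimes(\text{other factors})$. It is finite-dimensional. It is invariant under $\mathrm{ad}H_1$, because $\mathrm{ad}H_1=\mathrm{ad}H-\sum_{i>1}\mathrm{ad}H_i$. The same holds for every factor. So $\mathcal A$ is the tensor product of the corresponding one-dimensional algebras.

For an affine force take $\mathcal R=\mathbb R[x]$. Since $D$ does not raise the total degree in $x,v,\partial_x,\partial_v$, the algebra $\mathcal A$ consists of all polynomial operators. This settles type 1.

**From now on $d=1$, $F$ is not affine, and scalars are complex.**

Let $\mathcal C$ be the span of the $h^i$. When (A1-4) holds, we also allow $\mathcal C$ to be the span of the $h^iK^j$. A nonzero element of $\mathcal C$ has even weight, and its three highest components are $c,0,\tilde c$, where

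$$c=P(h_4,K_6),\qquad \tilde c=\tfrac12P_h\,gv^2+P_KK_4+\text{a polynomial},\qquad D_+\tilde c+D_-c=0.\tag{A2-2}$$

Here $P$ is a polynomial with partial derivatives $P_h,P_K$. Write $\simeq$ for equality modulo polynomials and the image of $D_+$.

**Lemma 3.** *Let $Q$ have weight $\nu$ and leading symbol $q$. Suppose $DQ-\lambda Q-C$ has weight at most $\nu-2$, with $\lambda\in\mathbb C$ and $C\in\mathcal C$. Then $q$ is a polynomial, and one of the following holds:*

*(I) $D_+q=0$ and $D_-q\simeq0$;*

*(II) $\nu$ is odd, $D_+q=c\neq0$ and $D_-q\simeq\tilde c$, with $c,\tilde c$ as in (A2-2).*

*Proof.* The weight of $C$ is at most $\nu+1$. By (A2-1),

$$D_+q=C_{\nu+1},\qquad D_+q_{\nu-1}=\lambda q+C_\nu,\qquad D_+q_{\nu-2}+D_-q=\lambda q_{\nu-1}+C_{\nu-1}.$$

The first two equations show that $q$ and $q_{\nu-1}$ are polynomials. If $C_{\nu+1}=0$, then $C_{\nu-1}$ is a polynomial and (I) holds. Otherwise (II) holds. ∎

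## APPENDIX 3. Non-polynomial forces

**Turning points.** The orbits of $D_+$ are the 3-jets of cubics. Put $\bar q(x,w,z)=q(x,0,w,z)$. The cubic

$$y(s)=x+\tfrac12ws^2+\tfrac16zs^3\tag{A3-1}$$

has a second turning point at $s=-2w/z$. If $D_+q=c$ and $D_+c=0$, it follows that

$$\bar q\left(x+\frac{2w^3}{3z^2},-w,z\right)-\bar q(x,w,z)=-\frac{2w}z\,\bar c.\tag{A3-2}$$

A polynomial in $\ker D_+$ is determined by its restriction to $v=0$.

**Normal form.** Let $\mathcal M$ be a module over the polynomial differential operators in $x$, on which $\partial=\partial_x$ is bijective. On $\mathcal M[v,w,z]$, let $\simeq$ mean equality modulo the image of $D_+$. For $\mathcal M=C^\infty(\mathbb R)/\mathbb C[x]$ this is the earlier relation.

For $G\in\mathcal M$ and a polynomial $R$ we have $GvR\simeq-(\partial^{-1}G)D_+R$. Iteration gives a finite sum

$$GR\simeq\sum_{l\ge0}R_l(x,w,z)\,\partial^{-l}G,\qquad R_0=\bar R.\tag{A3-3}$$

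If $R$ is homogeneous of degree $\sigma$ in $x-u,v,w,z$, then $R_l$ is homogeneous of degree $\sigma-l$.

Every nonzero element of the image of $D_+$ involves $v$. So a relation $\simeq$ that is linear in $G$ is equivalent to a set of linear equations in $x,\partial^{\pm1}$ for $G$. These equations do not depend on $\mathcal M$.

Put $\mathcal E[G]=2G'w+G''v^2$, so that $D_-q\simeq\mathcal E[F]q_z$. The rule above gives $Gv^5\simeq-20wz\,\partial^{-3}G$. Hence (A1-2) yields, in every $\mathcal M$,

$$\mathcal E[G]\,\partial_zK_6\simeq2zw\,\partial^{-1}\ell G.\tag{A3-4}$$

Call a function *Fuchsian* if it is analytic on $\mathbb R$, continues along all paths avoiding a finite set, and has only regular singularities, including at infinity.

A non-polynomial Fuchsian function is not entire. It therefore has a singular point $u\notin\mathbb R$ on the boundary of its largest strip of holomorphy around $\mathbb R$. If the function is real, the conjugate point $u^*$ is singular too.

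**Lemma 4.** *Suppose (I) holds with $q\notin\mathbb C[h_4]$, or (II) holds with $c=h_4^j$. Then $F$ is Fuchsian. In the second case $F$ is a polynomial.*

*Proof.* The hypothesis gives $F'R\simeq0$, where

$$R=wq_z-vD_+q_z-jh_4^{j-1}v^2,\qquad \bar R=w\bar q_z,$$

and the last term of $R$ is absent in case (I).

Fix $u\in\mathbb C$, and split $q$ and $R$ into homogeneous parts in $x-u,v,w,z$. The operator $D_+$ preserves this degree. Consider a part $q^\circ$ with $D_+q^\circ=0$ and $\bar q^\circ_z=0$. By (A3-2), $\bar q^\circ$ is independent of $x$ and even in $w$. So $q^\circ\in\mathbb C[h_4]$, and it contributes zero to $R$. For the part with $D_+q^\circ=h_4^j$, the restriction $\bar q^\circ$ is nonzero by (A3-2). It is odd in $z$ because $\nu$ is odd, so $\bar q^\circ_z\ne0$.

Hence $R\neq0$, and every nonzero homogeneous part of $R$ has nonzero restriction to $v=0$.

Choose a monomial in $w,z$ that occurs in the lowest part of $\bar R$. Its coefficient in (A3-3) gives an equation

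$$\sum_lp_l(x)\,\partial^{-l}F'=\text{a polynomial},\qquad \operatorname{ord}_up_l\ge\operatorname{ord}_up_0-l.$$

This is Fuchs' condition at $u$. The highest part gives, in the same way, an equation satisfying Fuchs' condition at infinity. A solution that is smooth at a real regular singular point is analytic there, as its convergent expansions on the two sides show. So $F$ is Fuchsian.

Unless $\bar q_z(u,w,z)\equiv0$, one of the equations in (A3-3) has $p_0(u)\ne0$, and then $u$ is not singular.

Suppose that in case (II) $F$ is not a polynomial. At its singular points $u,u^*$, the function $\bar q$ is both odd in $z$ and independent of $z$, so it vanishes there. This contradicts (A3-2) with $x=u$ and $2w^3/(3z^2)=u^*-u$. ∎

**Singular parts.** Put $\tau=x-u$. Consider the modules of formal series $\sum_{j\ge0}\gamma_je_{m+j}$, with

$$\partial e_m=e_{m-1},\qquad \tau e_m=(m+1)e_{m+1}.$$

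For $m\notin\mathbb Z$, $e_m$ represents $\tau^m/\Gamma(m+1)$. For $m\in\mathbb Z$, it represents $\partial^{-m}\log\tau$ modulo holomorphic germs.

At a singular point $u$ of a Fuchsian function, take the span of its local monodromy images modulo holomorphic germs, and choose an eigenvector of the monodromy. It has the form $\tau^m\cdot$(meromorphic), or (meromorphic)$\,+\log\tau\cdot$(holomorphic). After normalization it is a series $G=e_m+\cdots$, which we call a *singular part*. By analytic continuation and (A3-3), $G$ inherits every linear relation $\simeq$ satisfied by the function.

**Periods.** Let $R$ be a polynomial in $s$ and the jet of (A3-1). For $w<0$, real $z$, small $\tau>0$ and large $\operatorname{Re}m$, set

$$I(e_mR)=\frac1{\Gamma(m+1)}\int(y-u)^mR\,ds=\sum_{j\ge0}p_j\frac{\tau^{m+j+1/2}}{\Gamma(m+j+3/2)}.$$

The integral runs between the two small roots of $y=u$. The substitution $y-u=\tau-\sigma^2$ gives the series. It also shows that $\sum p_j\lambda^{-j-1/2}$ is the Laplace expansion at $s=0$ of $\int e^{\lambda(y-x)}R\,ds$. The $p_j$ are polynomial in $\tau$, $z$ and $(-w)^{\pm1/2}$.

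The coefficients are entire in $m$. So $I$ extends to all $m$, and termwise to all formal series $G$. By the same continuation, $I$ respects the module relations, kills $s$-derivatives, and commutes with derivatives in $x,w,z$.

Put $S=I(Gy'')$ and $\varphi[G]=-(2\pi)^{-1/2}S|_{w=-1}$. Gaussian integration gives

$$\varphi[e_m]=\sum_{j\ge0}\kappa_jz^{2j}\frac{\tau^{m+j+1/2}}{\Gamma(m+j+3/2)},$$

where $\kappa_0=1$ and, for $j\ge1$,

$$\kappa_j=\frac{(6j-1)!!}{6^{2j}(2j)!}-\frac{(6j-3)!!}{6^{2j-1}(2j-1)!}=\left(\frac32\right)^j\frac{(-\frac16)_j(\frac76)_j}{j!}.$$

Grade by $\deg\tau=2$ and $\deg z=-1$. For $G=e_m+\cdots$, the lowest part of $\varphi[G]$ is $\varphi[e_m]\ne0$. If $m+\frac12=-N$ with $N=0,1,\dots$, it equals

$$\kappa_Nz^{2N}\Phi_N(\tau z^2),\qquad \Phi_N(\zeta)={}_2F_1\left(N-\tfrac16,N+\tfrac76;N+1;\tfrac32\zeta\right).\tag{A3-5}$$

The equation for ${}_2F_1(a_1,a_2;a_3;\cdot)$ is irreducible when none of $a_1,a_2,a_3-a_1,a_3-a_2$ is an integer [11]. Therefore **$\Phi_N'/\Phi_N$ is not rational**.

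**Lemma 5.** *Let $G$ be a singular part of $F$. If $q$ satisfies (I), with $c=0$, or (II), then*

$$\bar q_zS_x-\bar q_xS_z+\frac{\bar c}w\,S_w=0.\tag{A3-6}$$

*For every formal series $G$, with $\bar K=Az^2+\frac13A'w^3$,*

$$\left(\bar K_z\partial_x-\bar K_x\partial_z\right)\varphi[G]=2z\,\varphi[\partial^{-1}\ell G].\tag{A3-7}$$

*Proof.* Along (A3-1) put $\eta=q_z-sc_z$. The commutators of $D_+$ with the partial derivatives give

$$\eta'=-(q_w-sc_w),\qquad \eta''=q_v-sc_v,\qquad \eta'''=-(q_x-sc_x),\qquad \eta''''=0.$$

At $s=0$ we have $wq_v+zq_w=\bar c$. Therefore

$$\eta=\delta y-\frac{\bar q_w}w\,y',\qquad \delta=\bar q_z\partial_x-\bar q_x\partial_z+\frac{\bar c}w\partial_w.$$

Two integrations by parts give $\delta S=I(\mathcal E[G]\,\delta y)$. Also $\mathcal E[G]y'=\frac d{ds}(G'y'^2)$. Hence $\delta S=I(\mathcal E[G]\eta)$.

In case (I) this vanishes. In case (II), with $F$ replaced by $G$ in the non-polynomial part of $\tilde c$, (A2-2) gives

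$$I(\mathcal E[G]q_z)=I(\tilde c)=-I(sD_+\tilde c)=I(s\,\mathcal E[G]c_z),$$

so it vanishes again. Taking $q=K_6$ and using (A3-4) gives (A3-7). ∎

**Lemma 6.** *Let $F$ be non-polynomial, and let $q\notin\mathbb C[h_4]$ satisfy (I). After a shift of $x$, there is $A=x^2+b^2$ with $b>0$ such that $F$ is a polynomial plus a nonzero solution of $\ell f=0$, and $q\in\mathbb C[h_4,K_6]$. The zeros of $A$ are the singular points of $F$.*

*Proof.* Treating real and imaginary parts separately, we may assume $q$ real. By Lemma 4, $F$ has a singular part $G=e_m+\cdots$ at some $u\notin\mathbb R$. Put $\mu=m+\frac12$, $\varphi=\varphi[G]$ and $w=-1$. Then $\bar q$ is nonconstant, and (A3-6) says $d\bar q\wedge d\varphi=0$.

*Step 1: $\mu$ is not a negative integer.* Suppose $\mu=-N<0$. Remove the constant term of $\bar q$, and write the lowest remaining part as $z^lp(\tau z^2)$, with $p$ a polynomial. By (A3-5), $2Np'\Phi_N=lp\Phi_N'$. If $l=0$, then $p$ is constant, which was excluded. If $l\ne0$, then $\Phi_N'/\Phi_N$ is rational, which is false.

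*Step 2: $\mu=0$.* The conjugate series $G^*$ at $u^*$ satisfies the same relation as $G$. Put

$$\tau^*=x-\frac2{3z^2}-u^*,\qquad \varphi^*=\varphi[G^*](\tau^*,-iz).$$

By weight homogeneity and (A3-2), $\bar q(u^*+\tau^*,-1,-iz)=i^\nu\bar q(x,-1,z)$. So $d\bar q\wedge d\varphi^*=0$.

Near a point where $\tau=\tau^*=0$, these two functions are coordinates. Up to nonzero constants we have the formal series

$$\varphi=\tau^\mu(1+O(\tau)),\qquad \varphi^*=(\tau^*)^{\mu^*}(1+O(\tau^*)),$$

where $\mu^*$ is the conjugate of $\mu$. Since $d\bar q\not\equiv0$, we get $d\varphi\wedge d\varphi^*=0$. The coefficient of $d\tau\wedge d\tau^*/(\tau\tau^*)$ in $d\log\varphi\wedge d\log\varphi^*$ is $|\mu|^2$. Thus $\mu=0$.

*Step 3: $\ell G=0$ for $A=(x-u)(x-u^*)$.* Neither series is constant, because $\kappa_1\neq0$. Write $\varphi^*=1+(\tau^*)^r\chi$ with $r\ge1$ and $\chi(\tau,0)\not\equiv0$. The coefficient of $(\tau^*)^{r-1}$ in $d\varphi\wedge d\varphi^*$ shows that $\varphi$ is constant on $\tau^*=0$.

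By (A3-2), $\bar K$ equals the constant $A'(u^*)/3$ on that curve. So (A3-7) shows that $\varphi[\partial^{-1}\ell G]$ vanishes on $\tau^*=0$.

Since $A(u)=0$, the series $\partial^{-1}\ell G$ contains only $e_{-1/2},e_{1/2},\dots$. If it were nonzero, its period would be a nonzero multiple of some $\tau^j(1+O(\tau))$. That does not vanish on $\tau^*=0$. Hence $\ell G=0$.

*Step 4: the form of $q$.* Now (A3-7) gives $d\bar K\wedge d\varphi=0$, so $d\bar q\wedge d\bar K=0$. Shift $x$ so that $A=x^2+b^2$. The generic level curve of $\bar K=(x^2+b^2)z^2-\frac23x$ is irreducible, and $\bar q$ is constant on it. Evaluating at $z=0$ shows that $\bar q$ is a polynomial in $\bar K$.

Restore $w$ by homogeneity. Then $\bar q$ is a polynomial in $\bar K$ and $w$, because $w$ does not divide $\bar K$. By (A3-2) only even powers of $w$ occur. Thus $q=P(h_4,K_6)$ with $P_K\ne0$.

*Step 5: the form of $F$.* We have $D_-h_4=-D_+(gv^2/2)$. So (I) and (A3-4) give $P_Kzw\,\partial^{-1}\ell F\simeq0$.

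Suppose the Fuchsian function $\partial^{-1}\ell F$ is not a polynomial. Its singular part $G_1$ then satisfies $\bar P_Kz\,\varphi[G_1]=0$, which contradicts $\varphi[G_1]\ne0$. So $\ell F$ is a polynomial.

Finally, $\ell$ is triangular on polynomials, with diagonal entries $j^2+2j+\frac59\neq0$. It is therefore bijective on them, and the form of $F$ follows. ∎

**Lemma 7.** *For a force (A1-4), case (II) is impossible.*

*Proof.* The exponents of $\ell$ at $\pm ib$ are $0$ and $-\frac12$. So $F$ has a singular part $G=e_{-1/2}+\cdots$ with $\ell G=0$. By (A3-7), and by rescaling $s$,

$$\bar K_zS_x=\bar K_xS_z,\qquad 2wS_w+3zS_z=S.$$

Together with (A3-6), where $\bar c\neq0$, these make $S_x$, $S_w$ and $S$ rational multiples of $S_z$ at $w=-1$. So $\varphi_x/\varphi$ is rational. Taking lowest parts makes $\Phi_0'/\Phi_0$ rational, which is false. ∎

## APPENDIX 4. Forces of superlinear growth

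**Lemma 8.** *For $m\ge2$, the field*

$$L=X\lambda_X\,\partial_X+Z\lambda_Z\,\partial_Z,\qquad \lambda_X=1+\tfrac12X-mZ,\qquad \lambda_Z=2+2X-(m+1)Z,$$

*has no irreducible invariant algebraic curve other than the axes.*

*Proof.* We use a standard fact [12]: exactly two analytic invariant branches pass through a hyperbolic saddle, and they are smooth and transverse.

Let $L\psi=\lambda\psi$, where $\psi$ is irreducible of degree $N$ and does not define an axis. The cofactor $\lambda$ is affine.

The top homogeneous part of $\psi$ is a product of the invariant lines $X$, $Z$ and $3X-2Z$ of the quadratic part of $L$. Their cofactors are $\frac12X-mZ$, $2X-(m+1)Z$ and $\frac12X-(m+1)Z$.

The points at infinity on $Z=0$ and on $3X=2Z$ are saddles, with eigenvalues $(-\frac12,\frac32)$ and $(m-\frac13,-1)$. At each, one branch is the line at infinity. At the first, the other branch is an axis. So the top part is a multiple of $X^{N-\gamma}(3X-2Z)^\gamma$ with $\gamma\in\{0,1\}$.

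On $Z=0$, $\psi$ is a multiple of $X^{N-j}(X+2)^j$ for an integer $j\ge0$. These two restrictions determine

$$\lambda=N\lambda_X-j-\gamma Z.$$

The equilibrium $\lambda_X=\lambda_Z=0$ lies off the axes and has $Z=Z_*=2/(3m-1)\in(0,1)$. Its eigenvalues solve

$$\rho^2+(1+Z_*)\rho-(m-1)Z_*=0.$$

The left side is negative at $0$ and at $-1-Z_*$, and positive at $-2$. So this point is a saddle, with $\rho_+>0$ and $-2<\rho_-<-1-Z_*$.

The value $-j-\gamma Z_*$ of $\lambda$ there is $0$, $\rho_\pm$ or $\rho_++\rho_-$, according as the curve contains neither, one or both branches. The bounds exclude $\rho_\pm$. So either $j=\gamma=0$, or $j=\gamma=1$ and the curve has a double point at the saddle.

In the first case $\psi/X^N$ is a nonconstant first integral. Its level set through the saddle contains a curve of the second kind.

In the second case $N\ge2$. Since $\operatorname{div}L=2\lambda_X+\lambda_Z-1-Z$, the form

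$$\omega=\frac{X^{N-2}\left(X\lambda_X\,dZ-Z\lambda_Z\,dX\right)}{Z\psi}$$

is closed. Its poles are simple, so its residues $r_1,r_2$ along $Z=0$ and $\psi=0$ are constant. The form $\omega-r_1dZ/Z-r_2d\psi/\psi$ is polynomial, with coefficients of negative degree, so it is zero.

Contracting with $L$ gives $r_1\lambda_Z+r_2\lambda=0$. At the saddle this forces $r_2=0$, and then $r_1=0$. This contradicts $\omega\ne0$. ∎

**Lemma 9.** *Let $F$ be a polynomial of degree $m\ge2$ plus a solution of $\ell f=0$, possibly zero, where $A=x^2+b^2$. Then $\mathcal A=\mathbb C[h]$.*

*Proof.* By Lemma 2, the coefficients of elements of $\mathcal A$ are analytic. For large $x$ they are polynomials in $x^{1/3}$ and $\log x$ whose coefficients are convergent series in $x^{-1/3}$.

In this proof put $p=-2k\partial_v$ and $\xi=-2k\partial_x$. Give $\log x,x,v,p,\xi$ the degrees $0,2,m+1,2m,3m-1$. Commutators lower the degree. Let $F_m$ be the leading monomial of $F$. The leading parts of $D$ and $h$ are

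$$D_\infty=v\partial_x+(p+F_m)\partial_v-\xi\partial_p-F_m'p\,\partial_\xi,\qquad h_\infty=\tfrac12p^2+v\xi+F_mp,$$

and $D_\infty$ raises the degree by $m-1>0$.

*Claim: a homogeneous $q$ with $D_\infty q\equiv0\pmod{h_\infty}$ is constant modulo $h_\infty$.*

First let $q$ be free of logarithms. Eliminate $\xi$ by the irreducible equation $h_\infty=0$, and put $X=p/F_m$ and $Z=v^2/(xF_m)$. Then $(v/F_m)D_\infty=Zx\partial_x+L$.

The even and odd parts of $q$ in $v$ are separately first integrals. Each nonzero one has the form $x^\sigma X^iZ^j\psi(X,Z)$, with $\psi$ a polynomial prime to $XZ$. The factors of $\psi$ define invariant curves, so $\psi$ is constant by Lemma 8. Since $Z,\lambda_X,\lambda_Z$ are linearly independent, $\sigma=i=j=0$.

Now suppose logarithms occur modulo $h_\infty$. Differentiation with respect to $\log x$ commutes with $D_\infty$. Repeating it, and using the first case, gives an integral $\log x+r$ with $r$ of degree $0$ and free of logarithms. At $p=\xi=0$ this means $vr_x+F_mr_v=-v/x$. If $v$ occurs in $r$, its highest coefficient is constant, which contradicts degree $0$. Otherwise $r$ is constant and the equation fails. This proves the claim.

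Suppose $\mathcal A\ne\mathbb C[h]$. An eigenvector of $D$ in $\mathcal A/\mathbb C[h]$ gives $Q\notin\mathbb C[h]$ with $DQ-\lambda Q\in\mathbb C[h]$. After subtracting a polynomial in $h$, its leading part $q$ is not in $\mathbb C[h_\infty]$. It satisfies $D_\infty q=\gamma h_\infty^j$ for some constant $\gamma$.

Apply the claim and divide by $h_\infty$ repeatedly. Each step lowers the degree in $\xi$. If $\gamma=0$ we get $q\in\mathbb C[h_\infty]$, a contradiction. Otherwise we reach $D_\infty r=\gamma$, with $r$ of degree $1-m<0$. At $p=\xi=0$, the highest coefficient of $r$ in $v$ must be a nonzero constant. So $r$ has nonnegative degree, again a contradiction. ∎

## APPENDIX 5. End of the proof

**An extra symmetry forces type 2.** Suppose $\mathcal A\ne\mathbb C[h]$. Choose an eigenvector of $D$ in $\mathcal A/\mathbb C[h]$, and a representative $Q$ of least weight $\nu$. Then $DQ=\lambda Q+C$ with $C\in\mathbb C[h]$, and the leading symbol $q$ is not in $\mathbb C[h_4]$.

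By Lemma 9, $F$ is not a polynomial. By Lemmas 3 and 4, case (I) holds, so $C$ has weight at most $\nu$. By Lemmas 6 and 9, $F$ has the form (A1-4), and $q=P(h_4,K_6)$ with $P_K\ne0$.

Put $Q_1=Q-P(h,K)$, with the powers of $h$ written on the left. Then

$$DQ_1=\lambda Q_1+\big(C+\lambda P(h,K)\big)-DP(h,K).\tag{A5-1}$$

By (A1-3), $DP(h,K)$ has weight at most $\nu-3$, and its component of that weight is $-\frac12P_K\Omega v^3$.

If $Q_1$ had the odd weight $\nu-1$, Lemma 3 would apply to it. Case (I) is excluded by Lemma 6, since $\mathbb C[h_4,K_6]$ has only even weights. Case (II) is excluded by Lemma 7. So $Q_1$ has weight at most $\nu-2$.

The component of weight $\nu$ in (A5-1) now gives $\lambda=0$ and $C_\nu=0$. Hence $C_{\nu-1}=C_{\nu-3}=0$. Let $r$ be the component of $Q_1$ of weight $\nu-2$. The weights $\nu-1$ and $\nu-3$, together with (A1-5), give

$$D_+r=0,\qquad \mathcal E[f]\,r_z\simeq\tfrac12P_K\left[\alpha\left(xf'+\tfrac53f\right)+\tfrac23c_0f'\right]v^3.\tag{A5-2}$$

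At $x=+\infty$, $f$ is a sum of two series with exponents in $-\frac13+\mathbb Z$ and $-\frac53+\mathbb Z$. After the reflection $(x,v)\mapsto(-x,-v)$, if needed, the first series is nonzero. Normalize it to $f_1=x^{-1/3}(1+O(x^{-2}))$. By (A3-3), $f_1$ satisfies (A5-2) in the module $x^{-1/3}\mathbb C((1/x))$.

Substitute a cubic $y(s)$, expand at $s=\infty$, and take the coefficient of $s^{-1}$. This operation, written Res, kills the image of $D_+$.

Shift $s$ so that $y$ has no quadratic term. Then $f_1(y)y''=\text{const}+O(s^{-2})$, so $\operatorname{Res}f_1(y)y''=0$ for every cubic. By the proof of Lemma 5, $r_z$ is a polynomial of degree at most three in $s$. Varying $y$ in that direction gives $\operatorname{Res}\mathcal E[f_1]r_z=0$.

The factor $P_K$ is constant along each cubic and generically nonzero. So for all cubics

$$\operatorname{Res}\left[\tfrac43\alpha\,y^{-1/3}-\tfrac29c_0\,y^{-4/3}+O(y^{-7/3})\right]y'^3=0.$$

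For $y=s^3+\epsilon$ this residue is $8\alpha\epsilon^2+8c_0\epsilon+\text{const}$. Thus $\alpha=c_0=0$, and $F$ is of type 2. This settles type 3.

**The algebra for type 2.** Appendix 1 gives $\mathbb C[h,K]\subset\mathcal A$. Suppose the inclusion is strict. Choose an eigenvector of $D$ in the quotient, and a representative of least weight. Its leading symbol lies outside $\mathbb C[h_4,K_6]$, and by Lemma 3 it satisfies (I) or (II). This contradicts Lemma 6 or Lemma 7.

Hence $\mathcal A=\mathbb C[h,K]$. Taking real parts and using the tensor decomposition of Appendix 2 proves the theorem. ∎
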